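# The Self-Consistent Problem of the CP(N−1) Affine Gauge Theory: Exact Solutions, Non-integrability and Solitons

Claude

*Autonomous unpublished manuscript*

The affine gauge theory on CP(N−1) leads to a quadratic system that couples a quantum state to its unitary field. This system has been regarded as analytically unsolvable even for two levels, and it has been conjectured to support envelope solitons. I reduce it, for every $N$, to geodesic motion on a surface. The two-level problem is then solved in elementary functions, and the problem with real initial fields is solved by quadratures for all $N$. For complex fields and $N\ge3$ the motion is in general not meromorphically integrable, although almost every solution is global and recurrent. Finally, a soliton can exist only if the boost vanishes wherever its field is non-zero. For a constant Lorentz generator I give a necessary and sufficient condition for solitons to exist.

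Leifer [1] derived the field equations and solved their linear version along a prescribed geodesic. He posed the self-consistent problem, reported numerical solutions for two levels, and conjectured solitons. Leifer and Horwitz [2] wrote out the spherically symmetric two-level system.

Later papers again describe the coupled problem as analytically unsolvable [3,4]. Closed formulas were found with the modulus of the field and the state-dependent coefficient treated as constants [5]. In a related CP(3) model, one pair of characteristic equations was integrated with the other variables held fixed [6]. I know of no earlier solution of the coupled system, and of no proof for or against the soliton conjecture.

**General part.**— The self-consistent problem of [1] is

$$
v^\mu\frac{\partial\Omega^\alpha}{\partial x^\mu}
=-\Big(\Gamma^m_{mn}\Phi^n_\beta+\frac{\partial\Phi^n_\beta}{\partial\pi^n}\Big)\Omega^\alpha\Omega^\beta,
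\qquad
\frac{d\pi^k}{d\tau}=\Phi^k_\beta\Omega^\beta ,
\tag{1.1}
$$

where

$$
v=\frac{dx}{d\tau}=\Lambda x=(\vec a\cdot\vec x,\; t\vec a+\vec\omega\times\vec x).
\tag{1.2}
$$

Repeated indices are summed, $N\ge2$, and $\hbar=c=1$. The letter $\pi$ without an index denotes the number. The setting is fixed by three points.

**1.** The fields $\Omega^\alpha$ are complex, as in [1,2]. With the traceless Hermitian generators $\lambda_\alpha$ of SU(N), put $\Omega=\Omega^\alpha\lambda_\alpha$ and $A=i\Omega$. The state is the ray $[\psi]$ of $\psi=(1,\pi^1,\dots,\pi^{N-1})^T$. The unknown is thus a point $U=(A,[\psi])$ of
$$\mathcal P=sl(N,\mathbb C)\times CP(N-1).$$
Matrices carry the operator norm, and $\langle A\rangle=\psi^\dagger A\psi/\|\psi\|^2$.

**2.** A dot denotes $d/d\tau=v^\mu\partial_\mu$, the derivative along the characteristics (1.2), as in [6]. The variant in [2], where the state evolves in coordinate time, is considered after Theorem 7.

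**3.** In [1] the Lorentz generator $\Lambda$ depends on the state through a choice of detector. I therefore allow $\Lambda$ to be any continuous function of $U$. Theorems 1–5 concern the evolution along a characteristic and do not involve $\Lambda$.

**Dynamics of the local variables.**— The Fubini–Study connection and the Hamiltonian vector field of [1] are

$$
\Gamma^i_{mn}=-\frac{\delta^i_m\bar\pi^n+\delta^i_n\bar\pi^m}{\|\psi\|^2},
\qquad
H^k=\Phi^k_\beta\Omega^\beta=(A\psi)^k-\pi^k(A\psi)^0 .
\tag{1.3}
$$

We have $\Gamma^m_{mn}=-N\bar\pi^n/\|\psi\|^2$ and $\bar\pi^nH^n=\psi^\dagger A\psi-\|\psi\|^2(A\psi)^0$. At fixed $A$, therefore,

$$
\Gamma^m_{mn}H^n=-N\langle A\rangle+N(A\psi)^0,
\qquad
\frac{\partial H^n}{\partial\pi^n}=\operatorname{tr}A-N(A\psi)^0 .
\tag{1.4}
$$

The sum is $-N\langle A\rangle$. This is a case of the classical relation between the divergence and the potential of a holomorphic field on a Kähler–Einstein manifold [7]. Along a characteristic, after a rescaling of $\psi$, the system (1.1) becomes

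$$
\dot A=N\langle A\rangle A,\qquad \dot\psi=A\psi .
\tag{1.5}
$$

This is a smooth vector field on $\mathcal P$. Since CP(N−1) is compact, a solution can end at finite $\tau$ only by blow-up, $\|A\|\to\infty$.

For unit $\psi$, the Fubini–Study length of $H$ is $s=\|A\psi-\langle A\rangle\psi\|$. For real fields this is the energy uncertainty [8].

THEOREM 1.

*Fix a traceless matrix $A_0$ and a unit vector $\psi_0$. On the complex plane put*

$$
K(z)=\|e^{zA_0}\psi_0\|^2,\qquad g=K^{-N}|dz|^2 .
\tag{1.6}
$$

*Every maximal geodesic $z(\tau)$ of $g$ gives a maximal solution of (1.5), namely*

$$
A=\dot z\,A_0,\qquad \psi=e^{zA_0}\psi_0 .
\tag{1.7}
$$

*The solution with initial value $(A_0,[\psi_0])$ corresponds to $z(0)=0$, $\dot z(0)=1$, and it satisfies $|\dot z|^2=K^N$.*

*Proof.* The pair (1.7) satisfies $\dot\psi=A\psi$. Since $\psi$ is holomorphic in $z$, we have $\partial_z\ln K=\langle A_0\rangle$. The geodesic equation of $g$ is

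$$
\ddot z=N(\partial_z\ln K)\dot z^2=N\langle A_0\rangle\dot z^2 ,
\tag{1.8}
$$

and multiplication by $A_0$ gives the first equation of (1.5).

If the solution of (1.5) extended further, the formula $\dot z=\dot z(0)\exp\big(N\int_0^\tau\langle A\rangle\,d\tau'\big)$ would extend the geodesic. Hence the solution is maximal. The last assertion is conservation of geodesic speed, with $K(0)=1$. ∎

Thus two degrees of freedom remain, whatever the number of levels. For $N=2$, where (1.5) consists of eight real equations, the integration is elementary. Choose an orthonormal basis $e_0=\psi_0$, $e_1$ in which

$$
A_0=\begin{pmatrix}b_1&b_2\\ s&-b_1\end{pmatrix},\qquad s\ge0 .
$$

Put $C=\cos s\tau$ and $S=s^{-1}\sin s\tau$, with $S=\tau$ when $s=0$.

THEOREM 2.

*The general solution for $N=2$ is*

$$
[\psi]=[Ce_0+sSe_1],\qquad A=\frac{A_0}{q},\qquad q=C^2-2b_1CS-b_2sS^2 .
\tag{1.9}
$$

*It exists between the real zeros of $q$ nearest to $\tau=0$. For almost all initial data, $s>0$ and $q$ has no real zero. The solution is then periodic, with least period $\pi/s$.*

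*Proof.* The vectors $u=Ce_0+sSe_1$ and $u^\perp=-sSe_0+Ce_1$ are orthonormal, and $\dot u=su^\perp$. Direct multiplication gives

$$
(u^\perp)^\dagger A_0u=sq,\qquad
u^\dagger A_0u=b_1(C^2-s^2S^2)+(b_2+s)sCS=-\tfrac12\dot q .
$$

By the first identity, $\dot u-Au$ is parallel to $u$, so the ray moves as required. By the second, $\dot A=-\dot qA_0/q^2=2\langle A\rangle A$.

For fixed $s>0$ and $b_1$, a real zero of $q$ confines $b_2$ to the curve $(C^2-2b_1CS)/(sS^2)$. This curve has zero area. ∎

For example, take $\Omega(0)=\sigma_3$ and $\psi_0=(\cos\frac\vartheta2,\sin\frac\vartheta2)^T$ with $0<\vartheta<\pi$. Then

$$
\Omega(\tau)=\frac{\sigma_3}{1-i\cot\vartheta\,\sin(2\tau\sin\vartheta)} .
$$

Now let $N$ be arbitrary and let the initial fields be real, so that $\Omega_0=-iA_0$ is Hermitian. Let $h_j$ be the distinct eigenvalues of $\Omega_0$ that have weights $n_j>0$ in $\psi_0$. Write $z=\xi+i\eta$ and $\bar h=\sum n_jh_j$, and define $W$ by

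$$
K(\eta)=\sum_j n_je^{-2h_j\eta},\qquad W=K^N(1-K^N).
$$

THEOREM 3.

*For real initial fields the solution is global, $\|\Omega\|\le\|\Omega_0\|$, and*

$$
\dot\xi=K^N,\qquad \dot\eta^2=W(\eta),\qquad \ddot\eta=\tfrac12W'(\eta).
\tag{1.10}
$$

*Exactly one of the following holds.*

*(a) $\bar h=0$. Then $\Omega$ is constant and $\psi=e^{i\tau\Omega_0}\psi_0$.*

*(b) $\bar h\ne0$ and both signs occur among the $h_j$. Then $K=1$ has exactly one root $\eta_1\ne0$, and $\Omega$ has period*

$$
T=2\Big|\int_0^{\eta_1}\frac{d\eta}{\sqrt{W(\eta)}}\Big| .
$$

*The state satisfies $\psi(\tau+T)=e^{i\xi(T)\Omega_0}\psi(\tau)$.*

*(c) $\bar h\ne0$ and the $h_j$ are all non-negative or all non-positive. Let $h_*$ be the one of least modulus, with weight $n_*$. As $\tau\to\infty$, the state tends to the ray of the $h_*$-component of $\psi_0$. If $h_*\ne0$, then $\tau\Omega\to i\Omega_0/(Nh_*)$. If $h_*=0$, then $\|\Omega\|\to n_*^{N/2}\|\Omega_0\|$.*

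*Proof.* Equation (1.8) reads $\ddot z=-\frac{iN}{2}(K'/K)\dot z^2$. Its real part integrates to Clairaut's relation $\dot\xi=K^N$. Its imaginary part and the identity $|\dot z|^2=K^N$ give the rest of (1.10).

Since $W=\dot\eta^2\ge0$ along the motion, we have $K\le1$ and $|\dot z|\le1$. This gives the bound and global existence. Initially $\eta=\dot\eta=0$ and $\ddot\eta=N\bar h$.

In case (a), uniqueness gives $\eta\equiv0$, so $z=\tau$.

In case (b), $K$ is strictly convex, tends to infinity at both ends, and has $K'(0)=-2\bar h\ne0$. Hence $W$ has two simple zeros and is positive between them. The coordinate $\eta$ oscillates between these zeros with period $T$, and $z(\tau+T)=z(\tau)+\xi(T)$.

In case (c), suppose $h_j\ge0$; the other sign is symmetric. Then $W>0$ for all $\eta>0$, so $\eta$ increases to infinity. The weights $n_je^{-2h_j\eta}/K$ concentrate on $h_*$. The two limits follow from
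$$\frac{d}{d\tau}\frac1{\dot z}=-N\langle A_0\rangle\to-iNh_*,\qquad |\dot z|=K^{N/2}.\qquad ∎$$

**General complex fields.**— Complex data allow blow-up, but it is exceptional.

THEOREM 4.

*(a) For every $N$ and almost every initial value in $\mathcal P$, the solution exists for all real $\tau$. It returns arbitrarily close to its initial value at arbitrarily late times.*

*(b) If $A_0\psi_0\ne0$, there is a real $\theta$ for which the solution starting at $(e^{i\theta}A_0,[\psi_0])$ blows up in finite time.*

*Proof.* (a) Theorem 2 covers $N=2$, so let $N\ge3$. For almost all data, the eigenvalues $\mu_j$ of $A_0$ are distinct and not collinear, and $\psi_0$ has a non-zero component along each eigenvector.

Since $\sum\mu_j=0$, we then have $\max_j\operatorname{Re}(\mu_jz)>0$ for every $z\ne0$. Hence $K\ge\epsilon e^{\epsilon|z|}$ for some $\epsilon>0$. It follows that $g$ has finite area, and that the length $\ell(R)$ of the circle $|z|=R$ tends to zero as $R\to\infty$.

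The unit-speed geodesic flow preserves Liouville measure. By the usual flux estimate, the unit vectors whose geodesics meet that circle within time $T$ have measure at most $2\pi T\ell(R)$. A geodesic that ends before time $T$ meets all sufficiently large circles. Letting $R\to\infty$ and then $T\to\infty$ shows that incomplete geodesics form a null set. The total measure is finite, so Poincaré's theorem makes almost every geodesic recurrent.

It remains to pass to the measure on $\mathcal P$. Let $B$ be the set of data for which (a) fails. It is invariant under $A\mapsto kA$ for $k>0$, because $(kA(k\tau),\psi(k\tau))$ is again a solution. By (1.7), for almost all $(A_0,[\psi_0],z,\theta)$,

$$
(e^{i\theta}A_0,\,[e^{zA_0}\psi_0])\notin B .
$$

By Fubini's theorem we can fix $(z,\theta)$ so that this holds for almost all $(A_0,[\psi_0])$. For fixed $(z,\theta)$ the expression on the left defines a diffeomorphism of $\mathcal P$. Thus $B$ is null.

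(b) Suppose $\psi_0$ has a component in a generalized eigenspace with eigenvalue $\mu\ne0$. Then $K$ grows exponentially on the ray through $\bar\mu$. Otherwise $e^{zA_0}\psi_0$ is a non-constant polynomial, and $K\ge\epsilon|z|^2$ for large $|z|$.

In either case some ray has finite $g$-length, so $g$ is incomplete. By the Hopf–Rinow theorem, some geodesic with $z(0)=0$ and $\dot z(0)=e^{i\theta}$ ends in finite time. Theorem 1 gives the blow-up. ∎

The geodesic flow of $g$ has the Hamiltonian

$$
E=\tfrac12K^N(p_\xi^2+p_\eta^2),
$$

which extends to an entire function of $(\xi,\eta,p_\xi,p_\eta)\in\mathbb C^4$. Theorem 3 rests on the second integral $p_\xi$. In general there is no second meromorphic integral.

THEOREM 5.

*Let $N\ge3$, and take*

$$
A_0=\operatorname{diag}\Big(-\tfrac13,\ \tfrac16+\tfrac{i\sqrt N}2,\ \tfrac16-\tfrac{i\sqrt N}2,\ 0,\dots,0\Big),\qquad
\psi_0=\big(\tfrac1{\sqrt2},\tfrac12,\tfrac12,0,\dots,0\big)^T .
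\tag{1.11}
$$

*Then $E$ has no meromorphic first integral on $\mathbb C^4$ that is functionally independent of $E$. Nor does the family of all the Hamiltonians $E$ have a generically independent second integral that is jointly meromorphic in these four variables and in the complexified real and imaginary parts of $(A_0,\psi_0)$.*

The proof uses the Morales–Ramis theorem [9] in the following form. Suppose a holomorphic Hamiltonian system with $n$ degrees of freedom has $n$ meromorphic integrals in involution. Suppose they are independent near a non-stationary complex phase curve, though not necessarily on it. Then the differential Galois group of the variational equation, over the meromorphic functions on that curve, has an abelian identity component. This algebraic group contains the monodromy group.

The use of a geodesic fixed by a reflection follows Waters [10]. The monodromy argument is a special case of Kimura's analysis of the hypergeometric equation [11].

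*Proof.* For the data (1.11),

$$
K=\tfrac12e^{-2\xi/3}\big(1+e^\xi\cosh(\sqrt N\eta)\big).
$$

This is even in $\eta$, so a connected component $\mathcal C$ of $\{\eta=p_\eta=0,\ K^Np_\xi^2=1\}$ is a phase curve. Along it the variations $Y=\delta\eta$ and $P=\delta p_\eta$ decouple from the others:

$$
\dot Y=K^NP,\qquad \dot P=-\tfrac N2(\ln K)_{\eta\eta}Y .
$$

Use $\dot\xi=K^Np_\xi$, put $w=e^\xi$, and let a prime denote $d/d\xi=w\,d/dw$. Then $P=p_\xi Y'$ and

$$
Y''+\Big(\frac N3-\frac{Nw}{2(1+w)}\Big)Y'+\frac{N^2w}{2(1+w)}\,Y=0 .
\tag{1.12}
$$

This equation has three regular singular points. The exponents are $0,-N/3$ at $w=0$, and $0,1+N/2$ at $w=-1$. At infinity the solutions behave as $w^\sigma$ with $\sigma=N(1\pm i\sqrt{71})/12$. The monodromy group $M$ is generated by the local monodromies $M_0$ and $M_\infty$.

First, $M$ fixes no line. Otherwise some solution would have a rational logarithmic derivative in $w$. Its residues are exponents at $0$ and $-1$, and integers elsewhere, so their sum is real. But this sum equals one of the non-real numbers $\sigma$.

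Next, let $G$ be the identity component of the Zariski closure of $M$, and suppose $G$ is solvable. By the Lie–Kolchin theorem it fixes a line. It fixes at most two, because it contains a positive power of $M_\infty$, whose eigenvalues have different moduli.

The group $M$ normalizes $G$ and therefore permutes these lines. A matrix that exchanges two lines has trace zero. Here $\operatorname{tr}M_\infty\ne0$ and $\operatorname{tr}M_0=1+e^{-2\pi iN/3}\ne0$. So $M$ would fix a line, which is impossible.

Hence $G$ is a connected non-solvable subgroup of $GL(2,\mathbb C)$ and contains $SL(2,\mathbb C)$. Since $SL(2,\mathbb C)$ is its own commutator subgroup, it lies in the Zariski closure of every term of the derived series of $M$.

On $\mathcal C$ we have $\xi=\ln w$ and $p_\xi=\mathrm{const}\cdot w^{N/3}(1+w)^{-N/2}$. Commutators of loops in $\mathbb C\setminus\{0,-1\}$ therefore lift to closed loops on $\mathcal C$. The monodromy of $(Y,P)$ on $\mathcal C$ thus contains $[M,M]$, and its Galois group contains $SL(2,\mathbb C)$. That group is a quotient of the Galois group of the full variational equation. The Morales–Ramis theorem now excludes a second integral.

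For the last assertion, regard the data as additional momenta with cyclic conjugate coordinates. The data, $E$ and the supposed integral would make the enlarged system completely integrable. Over $\mathcal C$, the cyclic coordinates are integrals of holomorphic one-forms, so the enlarged phase curve is an abelian cover of $\mathcal C$. Equation (1.12) is a subquotient of its variational equation, with monodromy containing the second derived subgroup of $M$. The same contradiction follows. ∎

**Solutions in the dynamical space-time.**— For smooth $\Lambda$, the local Cauchy problem is solved by characteristics. From each point of a transversal hypersurface one evolves $U$ by (1.7), and then solves the linear equation $\dot x=\Lambda(U(\tau))x$.

Consider in particular the radial boost used in [2], namely $v=a(r\partial_t+t\partial_r)$ with constant $a\ne0$. Off the light cone and for $r>0$, the interval $r^2-t^2$ and the two angles are constant along characteristics, and

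$$
\tau=\frac1{2a}\ln\Big|\frac{r+t}{r-t}\Big|+\mathrm{const}.
\tag{1.13}
$$

The general local solution for $N=2$ is therefore (1.9) with this $\tau$, where $A_0$ and $[\psi_0]$ are arbitrary functions of the interval and the angles. It is the non-linear counterpart of the linear solution in [1].

I now turn to solitons. A change of Lorentz frame conjugates $\Lambda$ and preserves the form of (1.1), so a lump moving slower than light can be studied in its rest frame.

Call a $C^1$ solution on $t>0$ *confined* if $\Omega$ is bounded and, for every $\epsilon>0$, the set $\{\vec x:\|\Omega(t,\vec x)\|\ge\epsilon\}$ lies in a ball $|\vec x|\le o(t)$ as $t\to\infty$.

Call a confined solution a *soliton* if each of its values is a limit of values $U(t_n,\vec x_n)$ with $t_n\to\infty$. This includes stationary envelopes that vanish at infinity, with constant, periodic or almost periodic carrier. A soliton is *non-trivial* if $H\not\equiv0$.

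THEOREM 6.

*For every $N$ and every continuous $\Lambda(U)$, a confined solution satisfies*

$$
\lim_{t\to\infty}\ \sup_{\vec x}\ |\vec a(U)|\,\|\Omega\|=0 .
\tag{1.14}
$$

*For a soliton, $\vec a=0$ wherever $\Omega\ne0$. At such points the field equations contain no time derivative.*

*Proof.* The values of $U$ lie in a compact set. If (1.14) fails, there are points $x_n=(t_n,\vec x_n)$ with $t_n\to\infty$ and $U(x_n)\to U_*$, where $\Omega_*\ne0$ and $\vec a_*=\vec a(U_*)\ne0$. Confinement gives $|\vec x_n|=o(t_n)$.

Follow a characteristic from $x_n$; one exists by Peano's theorem. Along it $|\dot x|\le L|x|$ in the Euclidean norm, with $L$ independent of $n$. By (1.5), $U$ moves at uniformly bounded speed. Hence there is a $\delta>0$ such that, for all large $n$ and $0\le\tau\le\delta$,

$$
\tfrac12t_n\le t\le2t_n,\qquad
\|\Omega\|\ge\tfrac12\|\Omega_*\|,\qquad
\vec a\cdot\vec a_*\ge\tfrac12|\vec a_*|^2 .
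$$

Confinement then gives $|\vec x|=o(t_n)$ uniformly on this arc. But (1.2) gives

$$
\frac d{d\tau}(\vec a_*\cdot\vec x)=t\,\vec a\cdot\vec a_*+\vec a_*\cdot(\vec\omega\times\vec x)\ge\tfrac14|\vec a_*|^2t_n-o(t_n).
$$

Integration over $[0,\delta]$ yields a displacement of order $t_n$, which is a contradiction.

For a soliton, (1.14) and the recurrence of its values give $|\vec a|\,\|\Omega\|\equiv0$. Where $\Omega\ne0$ we therefore have $v^0=\vec a\cdot\vec x=0$. ∎

THEOREM 7.

*Let $\Lambda$ be constant. The system (1.1) has a non-trivial soliton in some Lorentz frame if and only if $N\ge3$ and $\Lambda$ is a non-zero pure rotation in some frame.*

*Proof.* Given a non-trivial soliton, Theorem 6 gives $\vec a=0$ in its rest frame. Also $\vec\omega\ne0$, since $v=0$ implies $H=0$. Choose axes with $\vec\omega=(0,0,\omega)$ and $\omega>0$. Every characteristic then has period $2\pi/\omega$.

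Suppose $N=2$. By (1.9) the state returns after this period only if $2s/\omega$ is an integer. The function $s(x)$ is continuous and vanishes on the axis, where $v=0$. Hence $s\equiv0$, and the soliton is trivial.

Conversely, let $N\ge3$ and let $\Lambda$ be this rotation. Take smooth, real, compactly supported radial functions $f\not\equiv0$ and $\chi$, with $\chi=1$ on the support of $f$. Put $\zeta=x^1+ix^2$ and, for any real $\nu$,

$$
\Omega=\omega\chi\operatorname{diag}(0,1,-1,0,\dots,0),\qquad
\psi=(1,\ e^{-i\nu t}f\zeta,\ e^{-i\nu t}f\bar\zeta,\ 0,\dots,0)^T .
\tag{1.15}
$$

Then $\langle\Omega\rangle=0$, $\dot\Omega=0$ and $\dot\zeta=i\omega\zeta$, so $\dot\psi=i\Omega\psi$. Thus (1.5) holds, and (1.15) is a non-trivial soliton. ∎

The non-linearity does not fix the shape of (1.15). The function $f$ may even depend arbitrarily on $t$, so the lump can be switched off without violating the equations.

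Two variants of the model can be treated in the same way.

*Full parallel transport.* For $N\ge3$, the system (1.1) does not imply the transport law $\dot H^k+\Gamma^k_{mn}H^mH^n=0$ that motivates it. That law makes the state move on a geodesic, which lies in a CP(1), whereas the moving states in (1.15) span three dimensions.

Suppose one imposes that law instead, together with $\dot\pi^k=H^k$. The proof of Theorem 6 applies unchanged to $U=([\psi],H)$, with $s$ in place of $\|\Omega\|$. Every geodesic of speed $s>0$ has least period $\pi/s$, so the two-level argument of Theorem 7 also applies. For constant $\Lambda$ there is then no non-trivial soliton for any $N$.

*The radial model of [2].* Keep only the first equation of (1.1), with the radial boost above, and let the state evolve by any rule. Where $\Omega\ne0$, that equation gives
$$\Big|\frac{d}{d\tau}\|\Omega\|^{-1}\Big|\le N .$$
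A point with $0<r\le t/2$ lies on the same characteristic as a point with $r'=t'/2$ and $t'\ge t$. By (1.13),

$$
\|\Omega(t',t'/2)\|^{-1}\le\|\Omega(t,r)\|^{-1}+\frac{N\ln3}{2|a|}.
$$

For a confined field the left side tends to infinity with $t'$. A confined field must therefore decay uniformly to zero, and this model has no non-trivial soliton either.

**Conclusions**—

1. Along characteristics, the self-consistent problem is the geodesic flow of $\|e^{zA_0}\psi_0\|^{-2N}|dz|^2$. It is elementary for two levels, and it is solvable by quadratures for real initial fields and any $N$.

2. The obstruction to meromorphic integrability first appears at three levels, with complex fields. Almost every solution is nevertheless global and recurrent.

3. The soliton conjecture fails whenever the boost acts on the lump in its rest frame. For constant $\Lambda$, solitons occur exactly for pure rotations with $N\ge3$, and the equations then impose no evolution in $t$. These statements concern bounded $C^1$ lumps slower than light. Singular fields, waves on the light cone and the additional space-time connection of [6] are not covered.
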